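\documentclass[12pt]{amsbook}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[chapter]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{chapter}
\numberwithin{section}{chapter}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\C{\mathbb{C}}
\def\al{\alpha}
\def\eps{\epsilon}
\def\Th{\Theta}
\def\Sig{\Sigma}
\def\fd{\mathfrak{d}}
\def\cL{\mathcal{L}}
\def\cK{\mathcal{K}}
\def\cM{\mathcal{M}}
\def\cE{\mathcal{E}}
\def\cU{\mathcal{U}}
\def\ind{\operatorname{ind}}
\def\gr{\operatorname{gr}}
\def\ord{\operatorname{ord}}
\def\diag{\operatorname{diag}}
\def\tr{\operatorname{tr}}
\newcommand{\Cn}[1]{C\langle #1\rangle}

\begin{document}
\frontmatter
\title{Singular Instanton Homology and the Holonomy Parameter.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents
\mainmatter

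\chapter*{Introduction.}

This paper constructs the instanton homology of a knot for real values of the holonomy parameter and determines how it depends on that parameter. We begin with the earlier work, then state the result and describe the three chapters.

Let $K$ be an oriented knot in an oriented integral homology sphere $M$. Kronheimer and Mrowka \cite{KM1} studied $SU(2)$ connections which are singular in codimension two, with meridional holonomy $\diag(e^{-2\pi i\al},e^{2\pi i\al})$, $0<\al<\frac12$. G\'erard \cite{G} extended their theory to manifolds with cylindrical ends. His main theorem says that, for any real $\al$ at which the flat connections on the ends are isolated, a generic metric makes the moduli spaces of irreducible anti-self-dual connections smooth of the expected dimension. He stopped short of a Floer homology. He suggested that such a homology should stay constant as long as $e^{4\pi i\al}$ meets no root of the Alexander polynomial $\Delta_K$, and that its Euler characteristic should be Herald's invariant \cite{H}.

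Floer groups have since been defined with orbifold metrics of cone-angle $2\pi/\nu$ along $K$. After the work of Collin and Steer \cite{CS}, Kronheimer and Mrowka \cite{KM2} pointed out that Novikov coefficients are needed unless $\al=\frac14$. Daemi and Scaduto \cite{DS} developed the case $\al=\frac14$ for knots in homology spheres. Echeverria \cite{E} defined the groups for rational $\al$ and computed their Euler characteristic, leaving open their independence of $\nu$. Imori \cite{I} constructed an equivariant version (see also \cite{DISST}). He showed that for fixed rational $\al$ and $M=S^3$ it is determined by the Levine--Tristram signature $\sigma_\al=\sigma_K(e^{4\pi i\al})$. For a general pair $(M,K)$ we know of no earlier comparison between the groups for two values of $\al$, or for two cone-angles.

Let $\Lambda_\al$ be $\Z((T))$, $\Z[T^{\pm1}]$ or $\Z((T^{-1}))$, according as $\al<\frac14$, $\al=\frac14$ or $\al>\frac14$. For every real $\al$ with $\Delta_K(e^{4\pi i\al})\neq0$, and every real $\nu$ with $\nu\min(2\al,1-2\al)>10$, we define a $\Z/4$--graded Floer complex $C^\al(M,K)$ over $\Lambda_\al$. Our main result (theorem \ref{T:main}) is that \emph{there is a single sequence of finite free complexes $\Cn{n}$, $n\in\Z$, over $\Z[T^{\pm1}]$ such that}
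\[
 C^\al(M,K)\ \simeq\ \Cn{-\sigma_\al/2}\otimes\Lambda_\al
\]
\emph{for all such $\al$ and $\nu$. There are chain maps $\Cn n\to\Cn{n+1}$ whose cones are homotopy equivalent to a free module of rank one.} So the homology is independent of the cone-angle and is constant between roots of $\Delta_K$, apart from the change of scalars at $\frac14$. It even returns to its former value whenever the signature does, and it changes across a root by an explicit exact triangle. No assumption is made on the irreducible flat connections.

Chapter 1 contains the local analysis. As in \cite{G} we allow real cone-angles, but we keep the cone metric in the anti-self-duality equation. Then $\al$ and $\nu$ become smooth parameters in an equation on a fixed Hilbert space. Chapter 2 shows that large holonomy perturbations can give the abelian flat connection any spectral flow. This is the source of the integer $n$.

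Chapter 3 compares the complexes. The usual continuation map is not available, because the holonomy of a finite-energy connection cannot vary along the singular surface. We compare the differentials modulo a high power of $T$, control the poles of the comparison maps, and then correct these maps using the fact that $\Z[[T]]$ is Noetherian. Comparing Floer complexes below an energy cut-off is an idea from symplectic topology \cite{O,F}, and lemma \ref{L:near} is a rigidity statement of the kind found in \cite{CR}. The exact triangle is the analogue for knots of one proved by Daemi and Miller Eismeier \cite{DME} for rational homology spheres. Its effect on the Euler characteristic is the bifurcation studied by Herald \cite{H}.

\chapter{Four-dimensional Theory.}

The first section of this chapter describes the function spaces and proves the elliptic estimate. The second uses a model four-sphere to prove the three local facts on which compactness rests. For integer $\nu$, results of this kind are due to Kronheimer and Mrowka \cite{KM1,KM2}. We need them for real $\nu$ and with uniform constants.

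\section{Set-up.}

The parameters range over the convex set
\[
 P=\{(\al,\nu)\in(0,\tfrac12)\times\R \ \mid\ \nu\min(2\al,1-2\al)>10\}.
\]
All constants in this chapter are locally uniform on $P$. Unlabelled norms of forms are $L^2$ norms.

Let $\Sig$ be an oriented surface with trivial normal bundle in an oriented four-manifold $X$. Near $\Sig$ the metric is $g_\Sig+dr^2+\nu^{-2}r^2d\theta^2$. Let $E$ be an $SU(2)$--bundle, split as $L\oplus L^{-1}$ near $\Sig$. The background connection $A^\al$ is given there by a diagonal connection pulled back from $\Sig$, plus $i\al\diag(1,-1)\,d\theta$. For closed $X$ put $k=c_2(E)[X]$ and $l=-c_1(L)[\Sig]$. The Chern--Weil formula of \cite{KM1} reads
\begin{equation}\label{E:CW}
 \tfrac1{8\pi^2}\bigl(\|F_A^-\|^2-\|F_A^+\|^2\bigr)=k+2\al l=(1-2\al)k+2\al(k+l).
\end{equation}

Let $\nabla$ be formed from $A^\al$ and the Levi-Civita connection. For $j\le6$, an $\operatorname{End}E$--valued form $u$ on $X\setminus\Sig$ is in $L^2_j$ if $\nabla^iu\in L^2$ for $i\le j$. It is in $W_j$ if $r^{i-j}\nabla^iu\in L^2$ for $i\le j$. We compare forms for different $\nu$ by matching the orthonormal frames $(dr,\nu^{-1}r\,d\theta)$.

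Near $\Sig$, expand a tensor in this frame in the modes $e^{im\theta}$, and split $\operatorname{End}E$ into the weights $c=0$ (diagonal) and $c=\pm1$ (off-diagonal). On the mode $(m,c)$, the covariant derivative along the unit angular vector is
\begin{equation}\label{E:ang}
 \frac ir\bigl(\nu(m+2c\al)+s\bigr),
\end{equation}
where $s$ is a constant Hermitian matrix whose norm is at most the rank of the tensor. We call the mode $m=c=0$ the \emph{axial part}. On all other modes, $|\nu(m+2c\al)|>10$.

\begin{lemma}\label{L:spaces}
A form supported near $\Sig$ is in $L^2_j$ if and only if its axial part is in the ordinary Sobolev space of the smooth metric $\nu=1$ and the rest is in $W_j$. The spaces $L^2_j$ are thus independent of $(\al,\nu)\in P$, and $\nabla$ depends smoothly on $(\al,\nu)$. The usual embedding, compactness and multiplication theorems hold. Smooth forms which are axial near $\Sig$ are dense.
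\end{lemma}

\begin{proof}
On the axial part $\nabla$ does not involve $\al$ or $\nu$, and a submanifold of codimension two is removable for Sobolev spaces. On the other modes, \eqref{E:ang} gives $\|u/r\|\le\|\nabla u\|$ on each circle, for tensors of rank at most $9$. Applying this to the successive derivatives of $u$ gives the description by $W_j$. The term $r^{-1}\nu(\partial_\theta+2ic\al)$ kills the axial part, maps $W_j$ to $W_{j-1}$, and is polynomial in $(\al,\nu)$.

The metric is comparable to a smooth one, so Kato's inequality gives the embeddings. The multiplication theorems follow by the Leibniz rule. Compactness follows from $L^2_1\subset L^4$ and Rellich's theorem away from $\Sig$. For density, mollify the axial part and cut off the rest.
\end{proof}

\begin{lemma}\label{L:ell}
Let $D$ be $d_{A^\al}^*+\sqrt2\,d_{A^\al}^+$ or its formal adjoint. If $u\in L^2$ has compact support in $X$ and $Du\in L^2_j$ on $X\setminus\Sig$, with $j\le5$, then
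\[
 \|u\|_{L^2_{j+1}}\le C\bigl(\|Du\|_{L^2_j}+\|u\|\bigr).
\]
\end{lemma}

\begin{proof}
We may assume that $u$ is supported very close to $\Sig$, where $D$ commutes with taking the axial part. If $u$ is axial, the equation holds across $\Sig$ in the smooth metric, since no nonzero distribution in $L^2_{-1}$ is supported on $\Sig$. The ordinary estimate then applies.

Suppose that the axial part is zero. For $v$ of this kind which vanishes near $\Sig$, the Weitzenb\"ock formula and \eqref{E:ang} give $9\|v/r\|\le\|\nabla v\|\le\|Dv\|+C\|v\|$. Hence $8\|v/r\|\le\|Dv\|$, and this extends to $v\in W_1$. Interior estimates on balls of radius comparable to $r$ show that $r\nabla u\in L^2$. We can therefore take $v=wu$, with $w=\min(r^{-j},\eps^{-j-1}r)$. As $|dw|\le5w/r$, we get $3\|wu/r\|\le\|r^{-j}Du\|$. Letting $\eps\to0$ bounds $\|r^{-j-1}u\|$, and the same interior estimates bound $u$ in $W_{j+1}$.
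\end{proof}

Both lemmas apply to a knot in a three-manifold, by taking the product with a circle. We shall also use the following consequence of \eqref{E:ang}.
\begin{itemize}
\item[$(*)$] If an off-diagonal $1$--form $a\in L^2$ equals $d_{A^\al}u$ away from $\Sig$, then $u\in L^2_1$. On a closed manifold, $a$ is therefore zero if it is coclosed.
\end{itemize}

\section{A model four-sphere.}

Let $B$ be the flat product of the unit disk in $\R^2$ with the cone $\{r\le1\}$, with its corners rounded. Let
\[
 S=\{(y,w)\in\R^3\times\C\ \mid\ \phi(y)+\psi(|w|)=1\},\qquad \Sig=\{w=0\}.
\]
Here $\phi$ and $\psi$ are smooth, convex and proper, $\{\phi<1\}$ is a convex body with a large flat face, and $\psi\ge0$ vanishes on $[0,2]$. As a convex hypersurface, $S$ has nonnegative scalar curvature, not identically zero. Replacing $d\theta$ by $d\theta/\nu$, where $\theta=\arg w$, preserves this property and gives a cone metric on $S$ which contains $B$.

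Let $\Th=d+i\al\diag(1,-1)\,d\theta$, and let $D=d_\Th^*+\sqrt2\,d_\Th^+$ on $S$. This operator is injective. Indeed, $Da=0$ implies $d_\Th a=0$ by integration by parts. Since $S\setminus\Sig$ is homotopy equivalent to a circle, the off-diagonal part of $a$ is exact, and it vanishes by $(*)$. The diagonal part has zero period because it is in $L^2$, so it is exact and vanishes too. We note also the inequality
\begin{equation}\label{E:tame}
 \|a\wedge a\|_{L^2_1}\le C\|a\|_{L^2_1}\|a\|_{L^2_2}.
\end{equation}

\begin{lemma}\label{L:gauge}
There is an $\eps>0$ such that any $A\in\Th+L^2_2(B)$ with $\|F_A\|<\eps$ is gauge equivalent over $\frac12B$ to a connection $\Th+a$ with $d_\Th^*a=0$ and
\[
 \|a\|_{L^2_1(\frac12B)}\le C\|F_A\|,\qquad
 \|a\|_{L^2_2(\frac14B)}\le C\bigl(\|F_A\|+\|\nabla_AF_A^+\|\bigr).
\]
\end{lemma}

\begin{proof}
We use Uhlenbeck's continuity method, as arranged in \cite[\S2.3]{DK}. If $a$ is coclosed on $S$, then $Da=\sqrt2(F_A-a\wedge a)^+$. When $a$ is small in $L^2_1$, the injectivity of $D$, lemma \ref{L:ell} and \eqref{E:tame} give both estimates on $S$. Inserting a cut-off gives the local form of the second. The estimates make the existence of a small Coulomb gauge a closed condition. It is an open condition because $d_\Th^*d_{\Th+a}$ is invertible modulo the diagonal constants. So any path of connections on $S$ which starts at $\Th$ and has small curvature in $L^2$ can be put in Coulomb gauge.

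By density and the estimates, we may assume that $A-\Th$ is smooth and axial near $\Sig$. The sphere $S$ is equivariantly the double of $B$. Let $p:S\to B$ be a smoothing of the folding map which is the identity on $\frac12B$, preserves $\theta$, and preserves $r$ near $\Sig$. The connections $(\tau p)^*A$, $0\le\tau\le1$, form a path starting at $\Th$. Their curvatures are bounded in $L^2$ by $C\|F_A\|$, up to an error which vanishes with the smoothing.
\end{proof}

\begin{lemma}\label{L:remove}
Let $A$ be a singular connection on $B\setminus\{0\}$, locally of class $L^2_2$, with $F_A\in L^2$, $F_A^+\in L^\infty$ and $\nabla_AF_A^+\in L^2$. Then near $0$, $A$ is gauge equivalent to an element of $\Th+L^2_2$.
\end{lemma}

\begin{proof}
Rescale a sequence of shrinking annuli about $0$ to unit size. By lemma \ref{L:gauge} the connections on them converge, modulo gauge, to a flat one. The limit is $\Th$, since the complement of $\Sig$ in the annulus has cyclic fundamental group. Cut off $A$ to $\Th$ on these annuli, apply lemma \ref{L:gauge} on a fixed small ball, and pass to the limit. This gives a gauge in which $A=\Th+a$, where $a$ is coclosed, small in $L^2_1$, and locally $L^2_2$ away from $0$.

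Let $b=\chi a$, where $\chi$ is a cut-off equal to $1$ near $0$. Then $f=Db+\sqrt2(b\wedge b)^+$ lies in $L^2_1(S)$, because it equals $\sqrt2F_A^+$ near $0$. Let $G$ be the left inverse of $D$ which vanishes on the cokernel. The map $b'\mapsto G(f-\sqrt2(b'\wedge b')^+)$ is a contraction of a small ball in $L^2_1$, with fixed point $b$. By \eqref{E:tame} the iterates of $0$ are bounded in $L^2_2$. Hence $b\in L^2_2$.
\end{proof}

\begin{lemma}\label{L:charge}
There is an $\eps>0$, independent of the bundle, such that if a singular connection $A$ of class $L^2_2$ on $(S,\Sig)$ has $\|F_A^+\|<\eps$, then $k\ge0$ and $k+l\ge0$.
\end{lemma}

\begin{proof}
Couple the Dirac operator of $S$ to $A$. For $E$--valued spinors, \eqref{E:ang} becomes $\frac ir(\nu(m+\frac12\pm\al)\pm\frac12)$, and $\nu|m+\frac12\pm\al|>5$. The proof of lemma \ref{L:ell} applies with $j=0$ and no axial part. So the Dirac operator is Fredholm from $W_1$ to $L^2$. This remains true as $\al$ decreases to $0$, where the connection can be taken smooth and the splitting of $E$ plays no role. The untwisted operator has index zero by the Lichnerowicz formula. Excision of a ball away from $\Sig$ then shows that the index is $-k$.

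For a positive spinor $u$, the Lichnerowicz formula and the inequalities of Kato and Sobolev bound the squared norm of its image below by $(c-C\|F_A^+\|)\|u\|_{L^4}^2$, where $c>0$ and $C$ are independent of $A$. The kernel is therefore zero, and $k\ge0$. Tensoring with the flat real line bundle of holonomy $-1$ on $S\setminus\Sig$ replaces $(\al,k,l)$ by $(\frac12-\al,k+l,-l)$; this is the flip of \cite{KM1}. Hence $k+l\ge0$ as well.
\end{proof}

\chapter{Three-dimensional Theory.}

The first section of this chapter introduces the perturbed Chern--Simons functional. The second studies its Hessian at the abelian flat connection and shows that the spectral flow there can be prescribed.

\section{Set-up.}

Fix a smooth family of metrics on $M\setminus K$, equal to $dz^2+dr^2+\nu^{-2}r^2d\theta^2$ near $K$. Let $\eta$ be a closed $1$--form equal to $d\theta$ near $K$, and now write $\Th=d+i\al\diag(1,-1)\eta$. We use connections in $\Th+L^2_3$ and gauge transformations in $L^2_4$. Let $\tilde{\mathcal B}$ be the quotient by the identity component of the gauge group. The group of components is $\Z^2$ \cite{G}, and it acts on $\tilde{\mathcal B}$. We label its elements so that a path from $x$ to $(k,l)x$ has instanton and monopole numbers $(k,l)$.

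The Chern--Simons functional $CS^\al$ is normalized to vanish at $\Th$ and to decrease along anti-self-dual trajectories. As a function of $A-\Th$ it is smooth in $(\al,\nu)$, and $(k,l)$ lowers it by $k+2\al l$.

Let $\gamma_1,\dots,\gamma_q:S^1\times D^2\to M\setminus K$ be immersions which agree near $\{1\}\times D^2$. Given a conjugation-invariant function $h$ on $SU(2)^q$ and a bump form $\mu$ on $D^2$, we have the cylinder function
\[
 f(A)=\int_{y\in D^2}h\bigl(\operatorname{Hol}_{\gamma_{1,y}}A,\dots,\operatorname{Hol}_{\gamma_{q,y}}A\bigr)\,\mu .
\]
We use three kinds:
\begin{enumerate}
\item those for which $h$ vanishes near the commuting $q$--tuples;
\item \emph{commutator functions}, for which $h=2-\tr(g_1g_2g_1^{-1}g_2^{-1})$, the loop $\gamma_1$ is a meridian and $\gamma_2$ is null-homologous in $M\setminus K$;
\item those obtained from commutator functions by squaring $h$.
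\end{enumerate}
Choose a sequence $f_i$ containing a dense set of each kind. As in \cite{KM2}, a perturbation is a sum $f_\pi=\sum\pi_if_i$ with $\|\pi\|=\sum C_i|\pi_i|<\infty$. It need not be small. The flow equation becomes $F_A^++V_\pi(A)=0$.

Each $f_i$ involves only a compact subset of $M\setminus K$, so its analysis is the same as in the nonsingular case. If the $C_i$ grow fast enough, then $f_\pi$ and $V_\pi$ are smooth in $(\al,\nu,\pi,A)$, and on unit strips of $\R\times M$
\begin{equation}\label{E:V}
 |f_\pi|+\|V_\pi\|_{L^\infty}\le C\|\pi\|,\qquad
 \|\nabla_AV_\pi(A)\|\le C\|\pi\|\,(1+\|F_A\|).
\end{equation}
The last bound holds because the derivative of a holonomy is an integral of the curvature along the loop.

A \emph{datum} is a triple $\fd=(\al,\nu,\pi)$ with $(\al,\nu)\in P$. We put $\cL_\fd=CS^\al+f_\pi$. Both $h$ and $dh$ vanish at commuting tuples, so the equations for reducible connections are unperturbed. Since $M$ is a homology sphere, $\Th$ is the only reducible critical point modulo gauge, and every reducible trajectory between critical points is constant.

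\section{The Hessian at the abelian connection.}

The Hessian of $\cL_\fd$ at $\Th$ is nondegenerate in the diagonal directions, modulo gauge. Let $\cK$ be the complex Hilbert space of off-diagonal $L^2$ $1$--forms orthogonal to $d_\Th L^2_1$. Up to a constant factor, the Hessian on $\cK$ is $H_\fd=*d_\Th+Q_\pi$, where $Q_\pi$ is bounded. It is complex linear, and by lemma \ref{L:ell} it is self-adjoint with compact resolvent. Its spectrum is unbounded in both directions.

When $H_\fd$ is invertible, we define the \emph{level} $n(\fd)\in\Z$ as the complex spectral flow to $H_\fd$ from a fixed datum. An eigenvalue which increases through zero counts $+1$. The space of data is convex, so the level is well defined up to one additive constant. We fix that constant in section \ref{S:main}.

\begin{lemma}\label{L:alex}
If $\Delta_K(e^{4\pi i\al})\neq0$, then $H_{(\al,\nu,0)}$ is invertible.
\end{lemma}

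\begin{proof}
The hypothesis says that the first cohomology of $M\setminus K$ with coefficients in the off-diagonal flat line bundle is zero. An element of the kernel is therefore exact, and it vanishes by $(*)$.
\end{proof}

For a null-homologous loop $\gamma$, let $w(\gamma)$ be the integral of an off-diagonal form $w$ along $\gamma$ in a $\Th$--parallel frame. The Hessian of the commutator function with $\gamma_2=\gamma$ is a positive multiple of
\[
 Q_\gamma(w)=\int_{D^2}|w(\gamma_y)|^2\mu .
\]

\begin{lemma}\label{L:sep}
If $w\in\cK$ and $Q_\gamma(w)=0$ for all the chosen commutator functions, then $w=0$.
\end{lemma}

\begin{proof}
By density, $Q_\gamma(w)=0$ for every null-homologous tube $\gamma$. Move an embedded tube by the flow of a vector field $\xi$ supported away from its base, and differentiate the identity $\int w(\gamma_y)\mu=0$. We find that the distribution $d_\Th w(\xi,\dot\gamma)$ has integral zero against the tube. Since $\xi$ is arbitrary and tubes pass through every point in every direction, $d_\Th w=0$. So $w$ is smooth away from $K$, and its periods along null-homologous loops vanish. It thus has a primitive on the infinite cyclic cover. As $e^{4\pi i\al}\ne1$, adding a constant makes the primitive equivariant. Now apply $(*)$.
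\end{proof}

\begin{prop}\label{P:levels}
For every $(\al,\nu)\in P$ and $n\in\Z$ there are a perturbation $\pi$ and a commutator function $f$ with the following properties. The kernel of $H_{(\al,\nu,\pi)}$ is a complex line, on which the Hessian of $f$ is positive. For small $\delta>0$, the perturbations $f_\pi-\delta f$ and $f_\pi+\delta f$ have levels $n$ and $n+1$.
\end{prop}

\begin{proof}
We first split a multiple crossing into simple ones. Let $Z=\ker H_\fd$ have dimension $m$. By lemma \ref{L:sep}, there are $m$ functionals $z_j=w(\gamma^j)$ which are coordinates on $Z$. Thin tubes about these loops give, after rescaling, Hessians $Q_j$ whose restrictions to $Z$ are close to $|z_j|^2$. Add $\delta\sum t_jQ_j$ to $H_\fd$, and move $t$ from $(-1,\dots,-1)$ to $(1,\dots,1)$ one coordinate at a time. The $m$ small eigenvalues, divided by $\delta$, are close to the $t_j$. So at most one of them vanishes at a time, and each edge of the path contains a crossing of the required kind. In particular, some $H=H_\fd$ is invertible.

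It remains to find paths along which the level becomes arbitrarily large and arbitrarily small. Let $Q$ be the sum of the first $N$ operators $Q_\gamma$. The kernel of $H+tQ$ is isomorphic to the eigenspace of the compact operator $Q^{1/2}H^{-1}Q^{1/2}$ for the eigenvalue $-1/t$. The form $Q$ is positive definite on this kernel, so every crossing is positive. The total spectral flow for $t>0$ is therefore the negative index of the form $H^{-1}$ on the closure of the range of $Q$. For $t<0$ it is the positive index. By lemma \ref{L:sep}, these closed ranges increase with $N$ and have dense union. Both indices thus tend to infinity.
\end{proof}

\chapter{Singular connections on the cylinder.}

The first two sections of this chapter construct the Floer complex of a datum. The third shows that its homotopy type depends only on the level. The fourth describes what happens when the level changes, and the last one returns to small perturbations.

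\section{The moduli spaces.}

A datum is \emph{nondegenerate} if all its critical points, including $\Th$, are nondegenerate. For critical points $x,y\in\tilde{\mathcal B}$, let $\cM(x,y)$ be the moduli space of trajectories from $x$ to $y$, with a small exponential weight at any reducible end. Its elements have energy $\cL_\fd(x)-\cL_\fd(y)$. By a \emph{continuation equation} we mean the flow equation in which $\pi$ depends on time over a compact interval, with $(\al,\nu)$ fixed.

We use the following standard facts of Floer theory, for fixed $(\al,\nu)\in P$.
\begin{enumerate}
\item[(a)] Nondegenerate data are open and dense, and have finitely many critical points modulo gauge.
\item[(b)] For such data, trajectories of finite energy converge exponentially, and $\cM(x,y)$ is cut out by a Fredholm map of index $\ind(x,y)$. The index is additive, with an extra $1$ for each reducible intermediate limit. Replacing $y$ by $(k,l)y$ adds $8k+4l$ to it.
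\item[(c)] For a residual set of $\pi$ the datum is \emph{regular}, meaning that it is nondegenerate and all irreducible trajectories are cut out transversely. The moduli spaces between irreducibles have coherent $\Z^2$--invariant orientations, and trajectories broken at irreducibles can be glued. The same holds for generic continuation equations and for families of them.
\end{enumerate}

For orbifold metrics these facts are established in \cite[\S3]{KM2}, with the changes needed for $\Th$ in \cite{E,I}. The nonsingular model is \cite{D}. The proofs use the cone only through the results of chapter 1, as follows. Lemma \ref{L:ell} gives the elliptic estimates on strips and makes the extended Hessian self-adjoint, with domain $L^2_1$ and compact resolvent. Fredholm theory, exponential decay, gluing and Agmon--Nirenberg unique continuation are Hilbert space consequences of this and of the multiplication theorems. By unique continuation, an irreducible trajectory is irreducible on every slice. So cylinder functions of the first kind suffice for the transversality argument, which takes place away from $K$. By lemma \ref{L:spaces} the linearized operators vary continuously over $P$, so the index and orientation of a loop are the same as for integer $\nu$.

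The remaining ingredient is compactness. We prove it with varying parameters.

\begin{prop}\label{P:compact}
Let $\fd_i\to\fd$ with $\fd$ nondegenerate, and let $A_i$ be trajectories for $\fd_i$ of bounded energy. A subsequence has constant relative homotopy class and converges, away from finitely many bubble points, to a broken trajectory for $\fd$. If there is a bubble point, the total index of the limit is at most $\ind A_i-4$. Otherwise the convergence is strong and the indices agree. The same holds for continuation equations.
\end{prop}

\begin{proof}
By \eqref{E:V}, the norms $\|F_{A_i}\|$, $\|F_{A_i}^+\|_{L^\infty}$ and $\|\nabla_{A_i}F^+_{A_i}\|$ are bounded on unit strips. Away from the finitely many points where the curvature concentrates, lemma \ref{L:gauge} gives local gauges in which $A_i$ is bounded in $L^2_2$. The transition functions are bounded in $L^2_3$, so a subsequence of them converges uniformly and the gauges can be patched. The limit extends over the bubble points by lemma \ref{L:remove} and its nonsingular version. It solves the equation, since the holonomies converge along almost every loop. Lemma \ref{L:ell} gives higher regularity, and strong convergence when there are no bubbles.

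So far nondegeneracy has not been used. In particular the critical set varies properly with $\fd$, and nondegeneracy is open in all the parameters. For nondegenerate $\fd$, exponential decay is uniform in $i$ and gives a broken trajectory in the usual way.

Consider a bubble point on $\R\times K$. On a small annulus about it, the limit, and hence $A_i$ for large $i$, is close to $\Th$ in the scale-invariant $L^2_1$ norm. Cut off $A_i$ there and extend its inner part by $\Th$ to the sphere $S$. The resulting connection has $\|F^+\|$ as small as we like, while $\|F\|$ is bounded above and away from zero. By lemma \ref{L:charge} and \eqref{E:CW}, its numbers $k$ and $k+l$ are nonnegative, bounded, and not both zero. Therefore
\[
 8k+4l=4k+4(k+l)\ge4 .
\]
At a bubble point away from $\R\times K$ we have $l=0$ and $k\ge1$. The class of $A_i$ differs from that of the limit by the sum of these pairs $(k,l)$, which proves the remaining assertions.
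\end{proof}

\section{The Floer complex.}

Let $\fd$ be regular, and put $\gr x=\ind(x,\Th)$. The element $U=(0,1)$ lowers $\gr$ by $4$. The element $T=(1,-2)$ preserves $\gr$ and lowers $\cL_\fd$ by $1-4\al$. Together they generate $\Z^2$. Choose representatives $x_1,\dots,x_q\in\tilde{\mathcal B}$ of the irreducible critical points with $0\le\gr x_i\le3$. Let $C(\fd)$ be the free $\Z/4$--graded $\Lambda_\al$--module on the $x_i$, and set
\[
 \partial x_i=\sum_{j,m}\#\bigl(\cM(x_i,U^eT^mx_j)/\R\bigr)\,T^mx_j .
\]
The sum is over moduli spaces of index $1$, so $e\in\{0,1\}$ is determined by $i$. The energy of the term $T^mx_j$ is
\begin{equation}\label{E:energy}
 \cL_\fd(x_i)-\cL_\fd(x_j)+2\al e+(1-4\al)m .
\end{equation}

By proposition \ref{P:compact}, each count is finite. If $\al\neq\frac14$, the positivity of \eqref{E:energy} bounds $m$ on one side. If $\al=\frac14$, the energy is bounded and only finitely many $m$ occur. So $\partial$ is defined over $\Lambda_\al$. Bubbling requires index at least $4$, and breaking at $\Th$ requires index at least $3$. Neither occurs in index $2$, and hence $\partial^2=0$.

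\begin{lemma}\label{L:cont}
Let $\fd,\fd'$ be regular data with the same $(\al,\nu)$, and suppose that $j=n(\fd')-n(\fd)\ge0$. A generic continuation equation defines a chain map $\Phi:C(\fd)\to C(\fd')$ of degree $2j$. If $j=0$, it is a homotopy equivalence.
\end{lemma}

\begin{proof}
A solution from $x$ to $y$ satisfies
\begin{equation}\label{E:cont}
 0\le\int\|\operatorname{grad}\cL\|^2dt\le\cL_\fd(x)-\cL_{\fd'}(y)+C\int\|\dot\pi\|\,dt ,
\end{equation}
so the counts of index $0$ lie in $\Lambda_\al$ as before. The only reducible solution is $\Th$, of index $2j-1\ge-1$. A broken solution between irreducibles which contains it has total index at least $1+1-1+1+1=3$. Any other broken solution with a reducible limit has index at least $2$, or at least $1$ in a one-parameter family. Thus neither reducibles nor bubbles affect the moduli spaces of index at most $1$, or those of index at most $0$ in families. The usual argument now shows that $\Phi$ is a chain map and that, for $j=0$, the reverse equation gives a homotopy inverse.
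\end{proof}

Near a given datum we identify nondegenerate critical points, together with their orientations, by the implicit function theorem.

\begin{lemma}\label{L:near}
Let $\fd_0$ be a datum for which $\Th$ is isolated and the irreducible critical points are nondegenerate. Let $\fd,\fd'$ be as in lemma \ref{L:cont}, close enough to $\fd_0$ and joined by a short path. If $\al_0=\frac14$, assume that $\al=\frac14$. For irreducible critical points $x,y\in\tilde{\mathcal B}$ of $\fd_0$, the count of index $0$ solutions from $x$ to $y$ is $1$ if $y=x$. It is $0$ if $y\ne x$ and $\cL_{\fd_0}(y)\ge\cL_{\fd_0}(x)$.
\end{lemma}

\begin{proof}
Take a sequence of such equations converging to the flow equation of $\fd_0$, and solutions of index $0$ from a fixed $x$ to points $y_i$ with $\cL_{\fd_0}(y_i)\ge\cL_{\fd_0}(x)$. If $\al_0\ne\frac14$, this inequality and \eqref{E:cont} bound the power of $T$ in $y_i$ on both sides. If $\al_0=\frac14$, that power does not affect $\cL$. In either case \eqref{E:cont} shows that $\int\|\operatorname{grad}\cL\|^2\to0$.

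There is then no bubbling, and on every unit strip the solutions are close to a critical point of $\fd_0$. The critical points are isolated, so this point is always $x$. Hence $y_i=x$, and the solutions converge to the constant one. That solution is regular, and the implicit function theorem gives exactly one solution near it, with sign $+1$.
\end{proof}

\section{Changing the parameters.}

\begin{lemma}\label{L:cutoff}
Let $\fd$ be regular and let $\cE>0$. If $\fd'$ is regular and close enough to $\fd$, then the two differentials have the same coefficient in every term whose $\fd'$--energy \eqref{E:energy} is at most $\cE$.
\end{lemma}

\begin{proof}
Otherwise there are $\fd_i\to\fd$ and pairs $(x,y_i)$ of index $1$ and $\fd_i$--energy at most $\cE$ for which the counts differ. We claim that $y_i$ is constant along a subsequence. If infinitely many of the moduli spaces for $\fd_i$ are nonempty, this follows from proposition \ref{P:compact}. If not, those for $\fd$ are nonempty. When $\al=\frac14$ there are only finitely many of these. When $\al\ne\frac14$, the power of $T$ is bounded on one side by positivity of the $\fd$--energy, and on the other by the bound $\cE$.

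For a fixed pair of index $1$, trajectories of $\fd_i$ can neither break nor bubble, so they subconverge to trajectories of $\fd$. These are regular, and by lemma \ref{L:spaces} the equation depends smoothly on the datum. The implicit function theorem gives a sign-preserving bijection for large $i$, which is a contradiction.
\end{proof}

We give the next arguments for $\al\le\frac14$. For $\al\ge\frac14$, replace $T$ by $T^{-1}$ and $1-4\al$ by $4\al-1$. For a matrix $X$ over $\Z((T))$, let $\ord X$ be the lowest power of $T$ in its entries.

\begin{lemma}\label{L:alg}
Let $\partial,\partial'$ be two differentials on the graded module $\Z((T))^q$. There is a constant $b\ge0$ with the following property. If $g$ is an automorphism of degree zero and
\[
 N=\ord(\partial'g-g\partial)>b-\ord g^{-1},
\]
then there is an isomorphism of complexes $g'$ with $\ord(g'-g)\ge N-b$.
\end{lemma}

\begin{proof}
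For matrices $X$ of degree zero put $\delta X=\partial'X-X\partial$. The elements of the image of $\delta$ with entries in $\Z[[T]]$ form a finitely generated $\Z[[T]]$--module, since that ring is Noetherian. Choose $b$ so that a finite set of generators has preimages of order at least $-b$. Then $\delta g=\delta X$ for some $X$ with $\ord X\ge N-b$. The map $g'=g-X=g(1-g^{-1}X)$ is a chain map. It is invertible because $\ord(g^{-1}X)>0$.
\end{proof}

For a nondegenerate datum with $\al<\frac14$, put $\rho_i(\fd)=\cL_\fd(x_i)/(1-4\al)$ and
\[
 v_\fd\Bigl(\sum c_{im}T^mx_i\Bigr)=\min\{m-\rho_i(\fd)\mid c_{im}\ne0\}.
\]
Lowering $\cL_\fd$ thus means raising $v_\fd$. Let $\Gamma_\fd$ be the group of automorphisms of $\Z((T))^q$ of degree zero which preserve $v_\fd$. Its elements have order at least $-\max|\rho_i-\rho_j|$.

\begin{prop}\label{P:local}
Every nondegenerate datum $\fd_0$ with $\al_0<\frac14$ has an open neighborhood $\cU(\fd_0)$ in which the complexes of any two regular data are isomorphic by an element of $\Gamma_{\fd_0}$.
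\end{prop}

\begin{proof}
Let $\cU(\fd_0)$ be the product of a small disk in $P$ and a small ball of perturbations. Write $\partial\sim_N\partial'$ if, for some $g\in\Gamma_{\fd_0}$, the map $g\partial g^{-1}-\partial'$ raises $v_{\fd_0}$ by at least $N$. This is an equivalence relation.

By lemma \ref{L:near}, the continuation map between two regular data in $\cU(\fd_0)$ with the same $(\al,\nu)$ is the identity plus a map which raises $v_{\fd_0}$ by a definite positive amount. It therefore lies in $\Gamma_{\fd_0}$. So the $\sim_N$--class of the differential depends only on $(\al,\nu)$. By lemma \ref{L:cutoff} with $\cE$ large, and the density of regular perturbations for each $(\al,\nu)$, this class is locally constant on the disk. Hence it is constant.

The neighborhood was chosen independently of $N$. Any two differentials in it thus satisfy $\partial\sim_N\partial'$ for all $N$. For large $N$, lemma \ref{L:alg} corrects the corresponding $g$ to an isomorphism of complexes which still lies in $\Gamma_{\fd_0}$.
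\end{proof}

As $\al\to\frac14$, the poles of these isomorphisms may grow. The next proof shows that they grow more slowly than the precision supplied by lemma \ref{L:cutoff}.

\begin{prop}\label{P:quarter}
Let $\fd_0=(\frac14,\nu,\pi)$ be regular, and let $\fd_\eps=(\frac{1-\eps}4,\nu,\pi)$. For small $\eps_0>0$, the complex of any regular datum in $\cU(\fd_{\eps_0})$ is isomorphic to $C(\fd_0)\otimes\Z((T))$.
\end{prop}

\begin{proof}
Choose $\eps_0$ so that $\fd_\eps$ is nondegenerate for $0\le\eps\le\eps_0$. The critical values are smooth in $\eps$, so
\[
 |\rho_i(\fd_\eps)|\le C/\eps,\qquad |d\rho_i(\fd_\eps)/d\eps|\le C/\eps^2 .
\]
Let $\partial_0$ be the differential of $\fd_0$. For $\eps>0$, let $\partial_\eps$ be that of a regular datum in $\cU(\fd_\eps)$ with the same $(\al,\nu)$ as $\fd_\eps$ and with perturbation within $\eps$ of $\pi$.

Given $\eps$, there is a finite sequence $\eps_0=\tau_0>\dots>\tau_p=\eps$ for which consecutive sets $\cU(\fd_{\tau_j})$ meet. Choose regular data in the intersections. Proposition \ref{P:local} gives an isomorphism $g$ from $\partial_{\eps_0}$ to $\partial_\eps$, which is a product of one element from each $\Gamma_{\fd_{\tau_j}}$, taken in order. The valuations at $\tau_j$ and $\tau_{j+1}$ differ by at most $C(\tau_{j+1}^{-1}-\tau_j^{-1})$. Summing, we get $|v_{\fd_\eps}(gu)-v_{\fd_{\eps_0}}(u)|\le C/\eps$ for all $u\ne0$. Hence
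\[
 \ord g^{\pm1}\ge-C_1/\eps ,
\]
with $C_1$ independent of $\eps$.

Let $C_2$ bound the sum of the first three terms of \eqref{E:energy}, and apply lemma \ref{L:cutoff} at $\fd_0$ with $\cE=C_2+2C_1+1$. For small $\eps$ it gives $\ord(\partial_0-\partial_\eps)\ge(2C_1+1)/\eps$. Therefore
\[
 \ord(\partial_0g-g\partial_{\eps_0})=\ord\bigl((\partial_0-\partial_\eps)g\bigr)
 \ge\frac{C_1+1}\eps\ge\frac1\eps-\ord g^{-1}.
\]
The constant $b$ of lemma \ref{L:alg} for the pair $\partial_{\eps_0},\partial_0$ does not depend on $\eps$. That lemma applies as soon as $1/\eps>b$.
\end{proof}

By proposition \ref{P:levels}, every $(\al,\nu)\in P$ carries regular data of every level. Let $\Cn n$ be the complex of some regular datum of level $n$ with $\al=\frac14$.

\begin{thm}\label{T:level}
For every regular datum $\fd=(\al,\nu,\pi)$ there is a graded homotopy equivalence $C(\fd)\simeq\Cn{n(\fd)}\otimes\Lambda_\al$.
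\end{thm}

\begin{proof}
Fix the level. By lemma \ref{L:cont}, the homotopy type depends only on $(\al,\nu)$. By proposition \ref{P:local}, it is locally constant on the parts $\al<\frac14$ and $\al>\frac14$ of $P$. By lemma \ref{L:cutoff}, it is locally constant on the part $\al=\frac14$, where all the energies \eqref{E:energy} are bounded. The three parts are connected, and proposition \ref{P:quarter} relates the middle one to the other two.
\end{proof}

\section{Changing the level.}

\begin{prop}\label{P:wall}
The homotopy types $\Cn n$ and $\Cn{n+1}$ have representatives which fit in an exact sequence of complexes
\[
 0\longrightarrow\Cn n\overset{\Phi}{\longrightarrow}\Cn{n+1}\longrightarrow\Z[T^{\pm1}]\longrightarrow0 ,
\]
where $\Phi$ has degree $2$ and the quotient lies in degree $1$.
\end{prop}

\begin{proof}
Take $\al=\frac14$, and let $\pi$, $f$ and the kernel $Z\cong\C$ be given by proposition \ref{P:levels}. In the Coulomb slice at $\Th$, Lyapunov--Schmidt reduction replaces $CS^\al+f_\pi+tf$ by a function on $Z$. This function is invariant under the stabilizer of $\Th$, so it has the form
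\[
 a_1(t)|z|^2+a_2(t)|z|^4+O(|z|^6),\qquad a_1(0)=0,\quad a_1'(0)>0 .
\]
The cylinder function of the third kind associated with $f$ vanishes to fourth order at $\Th$, and its quartic term is positive on $Z$. Subtracting a multiple of it from $f_\pi$, we arrange that $a_2(0)<0$ without changing the Hessian. Then $\Th$ is isolated for $t=0$, so the irreducible critical set is compact modulo gauge. A small finite combination of functions of the first kind makes it nondegenerate. Call the resulting datum $\fd_0$, and call its irreducible critical points \emph{old}.

For small $t<0$ the level is $n$, and the only irreducible critical points are the old ones. For small $t>0$ the level is $n+1$, and there is one more, $x_*$, at $|z|^2\approx-a_1/2a_2$. The extended Hessian at $x_*$ has three small eigenvalues. Two come from the gauge orbit and have opposite signs, and the radial one is negative. At $\Th$ there are two positive ones, from $Z$, and a zero one from the stabilizer, which the weight counts as negative. The spectral flow is thus $\gr x_*=2-1=1$.

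Choose regular data close to those for $t=\pm\delta$, with $\delta$ small, and let $\Phi$ be the continuation map of lemma \ref{L:cont}. By lemma \ref{L:near}, its component between the old generators is the identity plus a map which strictly lowers $\cL_{\fd_0}$. In each degree $\cL_{\fd_0}$ takes only finitely many values, since $\al=\frac14$. So the latter map is nilpotent and the component is invertible. Hence $\Phi$ is injective, and its cokernel is free on $x_*$.
\end{proof}

\section{The homology of the knot.}\label{S:main}

Call $\al$ \emph{admissible} if $\Delta_K(e^{4\pi i\al})\ne0$. In that case lemma \ref{L:alex} shows that all small perturbations have the same level. We define $C^\al(M,K)$ to be $C(\fd)$ for a regular datum with small perturbation, and $I^\al(M,K)$ to be its homology.

Lemma \ref{L:cont} also allows the metric to vary away from $K$, and tubular coordinates are unique up to isotopy. So the family of metrics chosen in chapter 2 does not matter. For rational $\al$ and large integers $\nu$ with $\al\nu\in\Z$, our generators and trajectory counts are those used in \cite{E,I}, where the coefficient rings are larger.

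\begin{thm}\label{T:main}
Let $K$ be an oriented knot in an oriented integral homology sphere $M$. There are $\Z/4$--graded finite free complexes $\Cn n$, $n\in\Z$, over $\Z[T^{\pm1}]$ with the following properties.
\begin{enumerate}
\item For every admissible real $\al$ and every $\nu$ with $(\al,\nu)\in P$, there is a graded homotopy equivalence
\[
 C^\al(M,K)\simeq\Cn{-\sigma_\al/2}\otimes\Lambda_\al .
\]
\item For $j\ge0$ there is a chain map $\Cn n\to\Cn{n+j}$ of degree $2j$. Its cone is homotopy equivalent to the free module $F_j$ with one generator in each of the degrees $1,3,\dots,2j-1$.
\item The Euler characteristic of $\Cn n$ is $4\lambda(M)-n$, where $\lambda$ is Casson's invariant.
\end{enumerate}
In particular, if $\al,\beta$ are admissible and on the same side of $\frac14$, and $\sigma_\al-\sigma_\beta=2j\ge0$, there is an exact triangle
\[
 \cdots\to I^\al_{*-2j}(M,K)\to I^\beta_*(M,K)\to(F_j\otimes\Lambda_\al)_*\to I^\al_{*-2j-1}(M,K)\to\cdots,
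\]
and the two homologies are isomorphic when $\sigma_\al=\sigma_\beta$.
\end{thm}

\begin{proof}
Compose $j$ of the maps of proposition \ref{P:wall}. Up to homotopy, the cone is an iterated extension of free modules of rank one in the degrees $1,3,\dots,2j-1$. These degrees are all odd, so the differential is zero. This proves (2). The Euler characteristic drops by $1$ at each step, and we fix the additive constant in the level so that (3) holds.

By theorem \ref{T:level}, it remains to prove that $n(\al,\nu,0)=-\sigma_\al/2$. By lemma \ref{L:alex}, both sides are locally constant where $\al$ is admissible. So we may take $\al$ rational and $\nu$ a large integer with $\al\nu\in\Z$. In that case Echeverria \cite{E}, using Herald's theorem \cite{H}, shows that the Euler characteristic of the Floer complex is $4\lambda(M)+\sigma_\al/2$; our signs for $\lambda$ and $\sigma$ are his. Comparing with (3) gives the result.
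\end{proof}

\begin{cor}
\begin{enumerate}
\item Suppose that $I^\al(M,K)\ne0$ for one admissible $\al\ne\frac14$. Then for every admissible $\beta$ with $\sigma_\beta=\sigma_\al$, the knot group has an irreducible $SU(2)$ representation with meridional trace $2\cos2\pi\beta$.
\item Suppose that $\pi_1(M)$ has no nontrivial $SU(2)$ representation. Then $I^\al(M,K)$ is free of rank $|\sigma_\al|/2$ for every admissible $\al\neq\frac14$.
\end{enumerate}
\end{cor}

For $M=S^3$ and rational $\al$, the second statement also follows from \cite{I}.

\begin{proof}
Twisting by the sign character exchanges $\beta$ and $\frac12-\beta$, and these have the same signature. In (1) we may therefore assume that $\beta$ equals $\frac14$ or lies on the same side as $\al$. If there were no irreducible representation, $C^\beta$ would be zero, and $C^\al$ would be contractible.

For (2), present the knot group with a meridian and null-homologous generators $y_1,\dots,y_m$. Since its abelianization is $\Z$, some $m$ relators have an invertible matrix of exponent sums in the $y_i$. By the implicit function theorem, a representation near the trivial one is determined by its value on the meridian, and so is abelian. By hypothesis and compactness, all representations with small $\beta$ are near the trivial one. Thus $C^\beta=0$ and $\sigma_\beta=0$ for $\beta$ near $0$, and likewise for $\beta$ near $\frac12$. Now apply the exact triangle.
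\end{proof}

\chapter*{Loose ends.}

We have assumed throughout that the cone-angle is sharp. This is used in lemmas \ref{L:spaces}, \ref{L:ell} and \ref{L:charge}. Our theorem therefore does not construct a Floer complex from the smooth metric, for which the moduli spaces of \cite{G} are defined. Nor does it identify $C^{1/4}(M,K)$ with the complex of \cite{DS}, which uses the cone-angle $\pi$. The argument of chapter 3 would apply along any path of cone-angles on which the moduli theory holds with continuous dependence on the parameters.

The equivalences of theorem \ref{T:main} depend on the choices made in lemma \ref{L:alg}, and we have not shown that they commute with cobordism maps. We have also considered only the irreducible complex. By analogy with \cite{DME}, one expects the equivariant complexes of \cite{DS,I} to change by a suspension when the level increases by one, but we do not prove this.

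\backmatter
\end{document}
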